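# A short proof of the Gaussian upper bound on the density of states of a single broadened Landau level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a homogeneous Gaussian random potential on the plane, restricted to the eigenspace of one arbitrary Landau level. Hupfer, Leschke, and Warzel proved that, under a positivity and a symmetry assumption, this operator has a density of states which is bounded by an explicit Gaussian function of the energy. We give a short, self-contained proof under the same assumptions and with the same constants. It takes place directly in infinite volume and rests on one identity: given the energy of a particle at the origin, the mean value of the potential at the origin equals that energy. The same identity yields the almost-sure self-adjointness of the operator.

## I. INTRODUCTION

Electrons confined to a plane and exposed to a perpendicular magnetic field occupy highly degenerate energy levels, which disorder broadens into bands. The shape of these bands is a classical topic in the physics of two-dimensional electron systems [1]. In suitable units, the kinetic energy of one particle in a field of strength $B>0$ is the *Landau Hamiltonian*

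$$
\frac12\Big(i\partial_1-\frac B2x_2\Big)^2+\frac12\Big(i\partial_2+\frac B2x_1\Big)^2=B\sum_{l=0}^\infty\Big(l+\frac12\Big)P_l
$$

on $\mathrm L^2(\mathbb R^2)$. Its eigenprojections [2] have the integral kernels

$$
P_l(x,y)=\frac{B}{2\pi}\exp\Big[i\frac B2(x_2y_1-x_1y_2)-\frac B4|x-y|^2\Big]\,\mathrm L_l\Big(\frac B2|x-y|^2\Big),
$$

where $\mathrm L_l$ is the $l$th Laguerre polynomial. In a strong field it is customary to keep only the restriction $P_lVP_l$ of a random potential $V$ to one level. The resulting band is described by the *restricted density-of-states measure*

$$
\nu_l(I):=\frac{2\pi}{B}\,\mathbb E\big[\big(P_l\,\chi_I(P_lVP_l)\,P_l\big)(0,0)\big],\qquad I\subset\mathbb R\ \text{Borel}. \tag{1}
$$

Its Lebesgue density $w_l$, if there is one, is the *restricted density of states*.

Wegner [3] calculated $w_0$ for Gaussian white noise; see also Ref. [4]. For other Gaussian potentials a density need not exist, as Broderix, Heldt, and Leschke showed [5]. Hupfer, Leschke, and Warzel [6] found a positivity condition on the covariance under which $w_l$ exists and is bounded. Their main result is that, under an additional symmetry assumption, $w_l$ lies below an explicit Gaussian. These results are Theorems 1 and 2 below. For further background see the survey [7], and for bounds of a similar kind in Anderson models see Ref. [8].

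The only proof of the Gaussian bound known to us is the original one. It compresses $P_lVP_l$ to $n\times n$ matrices, applies a trace inequality to them, and splits the resulting spatial integral into an inner and an outer part. To let $n\to\infty$ it needs an approximation theorem for $\nu_l$, which rests on trace-norm estimates and on the asymptotics of sums of squared Laguerre polynomials.

The purpose of the present paper is to do without all of these steps. Draw $V$ at random, and then draw an energy $\mathcal E$ from the spectral measure of $P_lVP_l$ in the coherent state at the origin. Then $\mathcal E$ has the law $\nu_l$, and a change of variables shows that

$$
\mathbb E\big[V(0)\,\big|\,\mathcal E\big]=\mathcal E. \tag{2}
$$

Thus a large energy requires, on average, an equally large value of the single Gaussian variable $V(0)$. Jensen's inequality and spectral averaging turn this into the bound.

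Several ideas are borrowed. The exponential weight, its combination with spectral averaging, and the rank-one lower bound (9) come from Ref. [6]. The decomposition of the Gaussian field goes back to Ref. [9]. Lemma 1 is the spectral-averaging estimate of Combes and Hislop [10], proved here by the usual analyticity argument. The identity behind (2) expresses the cyclicity of the trace per area, known in probability theory as the mass-transport principle [11]. Together with Jensen's inequality it acts as an infinite-volume form of Berezin's inequality [12]. Our contribution is the observation that this identity makes the finite-dimensional approximation unnecessary. No result of Ref. [6] is used.

## II. THE DENSITY OF STATES OF A SINGLE BROADENED LANDAU LEVEL

### A. The restricted operator and its density-of-states measure

We fix $B>0$ and $l\in\mathbb N_0$, drop the index $l$, and put $\mathcal H:=P\,\mathrm L^2(\mathbb R^2)$. Scalar products are antilinear in the first argument, and $|I|$ is the Lebesgue measure of $I$. We need three standard properties of $\mathcal H$.

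**(a)** The *coherent states* $\psi_x:=\sqrt{2\pi/B}\,P(\cdot,x)$ are unit vectors in $\mathcal H$. We write $\psi:=\psi_0$. Every $\varphi\in\mathcal H$ is continuous and satisfies

$$
\varphi(x)=\sqrt{B/2\pi}\;\langle\psi_x,\varphi\rangle. \tag{3}
$$

In particular, the vectors $\psi_x$ with $x\in\mathbb Q^2$ span a dense subspace of $\mathcal H$.

**(b)** The *magnetic translations* $(T_x\varphi)(y):=e^{iB(x_1y_2-x_2y_1)/2}\varphi(y-x)$ are unitary and commute with $P$. They satisfy $T_x^\dagger=T_{-x}$ and $T_x\psi=\psi_x$. For a multiplication operator $v$ one has $T_x^\dagger vT_x=v_x$, where $v_x:=v(\cdot+x)$. They act irreducibly on $\mathcal H$ [4], a fact needed only for Theorem 1.

**(c)** The space $\mathcal H$ has an orthonormal basis whose members have the form $R_k(r)e^{ik\theta}$ in polar coordinates, one for each integer $k\ge-l$. The member with $k=0$ is $\psi$ [2]. Hence $P$ maps every spherically symmetric function to a multiple of $\psi$.

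**Definition 1.** A *Gaussian random potential* is a jointly measurable real Gaussian random field $V$ on $\mathbb R^2$ with zero mean and covariance $\mathbb E[V(x)V(y)]=C(x-y)$, where $C$ is continuous at the origin and $0<C(0)<\infty$.

Such a function $C$ is bounded and uniformly continuous. Almost surely, $V$ belongs to the real separable Hilbert space $\mathcal V:=\mathrm L^2(\mathbb R^2,(1+|x|)^{-3}\mathrm d^2x)$, because its squared norm there has finite mean. Integrals of $V$ against finite signed measures are jointly Gaussian with the values of $V$. So $(V(x),V_x)$ is a centered Gaussian vector in $\mathbb R\times\mathcal V$, and by comparing covariances one sees that

$$
\text{the law of }(V(x),V_x)\text{ does not depend on }x. \tag{4}
$$

Let $\mathcal S$ be the Schwartz space and $\mathcal D:=P\mathcal S\subset\mathcal S$. The space $\mathcal D$ is dense in $\mathcal H$, contains $\psi$, and is invariant under all $T_x$. For $v\in\mathcal V$ the operator $PvP$ is symmetric on $\mathcal D$, and $v\mapsto Pv\eta$ is continuous for each $\eta\in\mathcal D$.

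Let $\mathcal V_0$ be the set of $v\in\mathcal V$ for which $PvP$ is essentially self-adjoint on $\mathcal D$. This set is invariant under translations and under the addition of bounded functions. For $v\in\mathcal V_0$ let $H(v)$ be the closure of $PvP$ in $\mathcal H$, and put $H(v):=0$ otherwise. Then $T_x^\dagger H(v)T_x=H(v_x)$ for all $v$ and $x$.

**Proposition 1.** *Let $V$ be a Gaussian random potential. Then $\mathcal V_0$ is a Borel set and $V\in\mathcal V_0$ almost surely. Moreover, $v\mapsto\chi_I(H(v))$ is weakly Borel measurable for every Borel set $I\subset\mathbb R$.*

This is known [6]; for completeness we give a short proof in Sec. III C. With $H:=H(V)$, definition (1) now reads

$$
\nu(I)=\mathbb E\,\langle\psi,\chi_I(H)\psi\rangle .
$$

### B. Uniform and Gaussian upper bounds

The following are Theorems 1 and 2 of Ref. [6]. The second is the main one.

**Theorem 1.** *Let $V$ be a Gaussian random potential. Assume that some finite signed Borel measure $\mu$ on $\mathbb R^2$ satisfies*

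$$
C_\mu(x):=\int\mu(\mathrm d^2y)\,C(x-y)\ge0\quad\text{for all }x,\qquad\int\mu(\mathrm d^2y)\,C_\mu(y)=1. \tag{5}
$$

*Then $\nu$ has a Lebesgue density $w$, and*

$$
w(E)\le\frac1{\sqrt{2\pi}\,\|PC_\mu P\|}
$$

*for almost all $E\in\mathbb R$. Each fixed $E\in\mathbb R$ is almost surely not an eigenvalue of $H$.*

**Theorem 2.** *Assume (5), and let $C_\mu$ be spherically symmetric about the origin. Then $\nu$ has a Lebesgue density $w$, and*

$$
w(E)\le\frac{1}{\sqrt{2\pi}\,\langle\psi,C_\mu\psi\rangle}\exp\Big(-\frac{E^2}{2C(0)}\Big) \tag{6}
$$

*for almost all $E\in\mathbb R$.*

**Remark.** The function $C_\mu$ is bounded, continuous, non-negative, and not identically zero. Since $\psi\neq0$ almost everywhere, both denominators are strictly positive. From now on $M:=PC_\mu P$, regarded as a bounded non-negative operator on $\mathcal H$.

## III. PROOF OF THE GAUSSIAN UPPER BOUND

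The proof has two ingredients, which we state first and prove in Secs. III A and III B. We call a weakly Borel measurable family $A(v)$, $v\in\mathcal V$, of operators on $\mathcal H$ *covariant* if $T_x^\dagger A(v)T_x=A(v_x)$ for all $v$ and $x$.

**Proposition 2.** *Let $V$ be a Gaussian random potential and let $A$ be covariant with $\|A(v)\|\le1$ for all $v$. Then*

$$
\mathbb E\,\langle\psi,A(V)\,PV\psi\rangle=\mathbb E\big[V(0)\,\langle\psi,A(V)\psi\rangle\big]. \tag{7}
$$

**Proposition 3.** *Assume (5). Let $\varphi\in\mathcal H$ and $\kappa>0$ satisfy $M\ge\kappa\,|\varphi\rangle\langle\varphi|$. Then, for all Borel sets $I\subset\mathbb R$ and all $\beta\in\mathbb R$,*

$$
\mathbb E\big[e^{\beta V(0)}\langle\varphi,\chi_I(H)\varphi\rangle\big]\le\frac{|I|}{\sqrt{2\pi}\,\kappa}\;e^{\beta^2C(0)/2}. \tag{8}
$$

**Proof of Theorem 2.** The function $C_\mu\psi$ is spherically symmetric. By (c), $\psi$ is therefore an eigenvector of the non-negative operator $M$, and hence

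$$
M\ge\kappa\,|\psi\rangle\langle\psi|,\qquad\kappa:=\langle\psi,C_\mu\psi\rangle. \tag{9}
$$

Let $I$ be a bounded Borel set with $\nu(I)>0$, and put

$$
X:=\langle\psi,\chi_I(H)\psi\rangle,\qquad E_I:=\frac1{\nu(I)}\int_I\nu(\mathrm dE)\,E .
$$

Then $X\ge0$ and $\mathbb E[X]=\nu(I)$. Proposition 2 with $A(v)=\chi_I(H(v))$ gives

$$
\mathbb E[V(0)X]=\mathbb E\,\langle\psi,\chi_I(H)H\psi\rangle=E_I\,\nu(I),
$$

which is the precise meaning of (2). Jensen's inequality for the probability measure $X\,\mathrm d\mathbb P/\nu(I)$, followed by Proposition 3, now yields

$$
\nu(I)\,e^{\beta E_I}\le\mathbb E\big[e^{\beta V(0)}X\big]\le\frac{|I|}{\sqrt{2\pi}\,\kappa}\,e^{\beta^2C(0)/2}.
$$

With $\beta=E_I/C(0)$ we obtain

$$
\nu(I)\le\frac{|I|}{\sqrt{2\pi}\,\kappa}\exp\Big(-\frac{E_I^2}{2C(0)}\Big).
$$

In particular, $\nu$ is absolutely continuous. For $I=[E-\varepsilon,E+\varepsilon]$ we have $|E_I-E|\le\varepsilon$, so (6) follows from Lebesgue's differentiation theorem. ∎

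**Remark.** Spherical symmetry was used only for (9), and it can be dropped at the cost of a different prefactor. Assume only (5), and translate $\mu$ so that $C_\mu(0)>0$. The function $u(x):=\min_{|y|=|x|}C_\mu(y)$ is continuous and spherically symmetric, with $0\le u\le C_\mu$ and $u(0)>0$. Hence $M\ge PuP\ge\langle\psi,u\psi\rangle\,|\psi\rangle\langle\psi|$. So (6) holds with $\langle\psi,u\psi\rangle>0$ in place of $\langle\psi,C_\mu\psi\rangle$.

### A. Moving the potential to the origin

**Proof of Proposition 2.** We apply (3) to $A(V)^\dagger\psi$ and to $\psi$, and then use covariance:

$$
\begin{aligned}
\langle\psi,A(V)PV\psi\rangle
&=\frac B{2\pi}\int\mathrm d^2x\;V(x)\,\langle\psi,A(V)\psi_x\rangle\,\langle\psi_x,\psi\rangle\\
&=\frac B{2\pi}\int\mathrm d^2x\;V(x)\,\langle\psi_{-x},A(V_x)\psi\rangle\,\langle\psi,\psi_{-x}\rangle .
\end{aligned}
$$

The modulus of the integrand is at most a constant times $|V(x)||\psi(x)|$, so Fubini's theorem applies. By (4), we may replace $(V(x),V_x)$ by $(V(0),V)$ under the expectation. This gives

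$$
\mathbb E\,\langle\psi,A(V)PV\psi\rangle=\mathbb E\Big[V(0)\,\frac B{2\pi}\int\mathrm d^2x\;\langle\psi,\psi_{-x}\rangle\,\langle\psi_{-x},A(V)\psi\rangle\Big].
$$

By (3), the integral together with its prefactor $B/2\pi$ equals $\langle\psi,A(V)\psi\rangle$. ∎

### B. A weighted Wegner estimate

**Lemma 1.** *Let $L$ and $M$ be self-adjoint operators on a Hilbert space. Suppose that $M$ is bounded and that $M\ge\kappa|\varphi\rangle\langle\varphi|$ with $\kappa>0$. Then, for all Borel sets $I\subset\mathbb R$,*

$$
m(I):=\int_{\mathbb R}\mathrm d\xi\;\langle\varphi,\chi_I(L+\xi M)\varphi\rangle\le\frac{|I|}{\kappa}.
$$

**Proof.** Fix $z=E+i\varepsilon$ with $\varepsilon>0$. For $\zeta=\xi-it$ with $t\ge0$, the operator $L+\zeta M-z$ has the bounded imaginary part $-(\varepsilon+tM)\le-\varepsilon$. It therefore has an inverse of norm at most $1/\varepsilon$. Consequently,

$$
F(\zeta):=\langle\varphi,\eta\rangle,\qquad\eta:=(L+\zeta M-z)^{-1}\varphi,
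$$

is bounded and holomorphic on the closed lower half-plane. Inserting $\varphi=(L+\zeta M-z)\eta$, we find

$$
\operatorname{Im}F(\zeta)=\langle\eta,(\varepsilon+tM)\eta\rangle\ge t\kappa\,|F(\zeta)|^2 .
$$

Thus $\operatorname{Im}F\ge0$, and $\operatorname{Im}F(-it)\le1/(t\kappa)$ for $t>0$. By Poisson's formula,

$$
\int_{\mathbb R}\mathrm d\xi\;\frac{t^2}{\xi^2+t^2}\operatorname{Im}F(\xi)=\pi t\operatorname{Im}F(-it)\le\frac\pi\kappa .
$$

As $t\to\infty$, monotone convergence and the spectral theorem give

$$
\int_{\mathbb R}m(\mathrm dE')\,\frac{\varepsilon}{(E'-E)^2+\varepsilon^2}=\int_{\mathbb R}\mathrm d\xi\,\operatorname{Im}F(\xi)\le\frac\pi\kappa .
$$

For open $I$, integrate over $E\in I$ and let $\varepsilon\downarrow0$. Fatou's lemma yields $m(I)\le|I|/\kappa$. The general case follows from the outer regularity of Lebesgue measure. ∎

**Proof of Proposition 3.** Put

$$
\lambda:=\int\mu(\mathrm d^2y)\,V(y),\qquad U:=V-\lambda C_\mu,\qquad c:=C_\mu(0).
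$$

By (5), $\lambda$ is a standard Gaussian variable with $\mathbb E[\lambda V(x)]=C_\mu(x)$. It is therefore uncorrelated with, and hence independent of, the Gaussian vector $(U(0),U)$. The variance of $U(0)$ is $C(0)-c^2$.

Since $C_\mu$ is bounded, $U\in\mathcal V_0$ and $H=H(U)+\lambda M$ almost surely. The left-hand side of (8) thus equals

$$
\mathbb E\Big[e^{\beta U(0)}\int_{\mathbb R}\frac{\mathrm d\xi}{\sqrt{2\pi}}\;e^{\beta c\xi-\xi^2/2}\,\big\langle\varphi,\chi_I\big(H(U)+\xi M\big)\varphi\big\rangle\Big].
$$

We use $\beta c\xi-\xi^2/2\le\beta^2c^2/2$ and Lemma 1 to bound this by

$$
e^{\beta^2(C(0)-c^2)/2}\;e^{\beta^2c^2/2}\,\frac{|I|}{\sqrt{2\pi}\,\kappa},
$$

which is the right-hand side of (8). ∎

### C. Self-adjointness and the uniform bound

The proof of Proposition 2 did not use Proposition 1, so we may deduce the latter from it.

**Proof of Proposition 1.** Let $Q_\pm(v)$ be the orthogonal projection in $\mathcal H$ onto the orthogonal complement of $(PvP\pm i)\mathcal D$. Then $v\in\mathcal V_0$ if and only if $Q_+(v)=Q_-(v)=0$. For each $\varphi\in\mathcal H$, the function

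$$
v\mapsto\|Q_\pm(v)\varphi\|=\inf_{\eta\in\mathcal D}\|\varphi-(PvP\pm i)\eta\|
$$

is an infimum of continuous functions and hence Borel measurable. So $Q_\pm$ is weakly measurable and $\mathcal V_0$ is a Borel set. By (b), $Q_\pm$ is covariant.

Since $Q_\pm(V)PV\psi=\mp i\,Q_\pm(V)\psi$, identity (7) becomes

$$
\mp i\,\mathbb E\,\|Q_\pm(V)\psi\|^2=\mathbb E\big[V(0)\,\|Q_\pm(V)\psi\|^2\big].
$$

One side is imaginary and the other is real, so both vanish. By covariance and (4), almost surely $Q_\pm(V)\psi_x=0$ for all $x\in\mathbb Q^2$. By (a), $Q_\pm(V)=0$ almost surely.

Finally, $\mathcal D$ is a common core of the operators $H(v)$ with $v\in\mathcal V_0$. Convergence on a common core implies strong convergence of all bounded continuous functions of the operators (Theorems VIII.25(a) and VIII.20(b) in Ref. [13]). Hence $v\mapsto f(H(v))$ is strongly continuous on $\mathcal V_0$ for bounded continuous $f$. A monotone-class argument gives weak measurability for $f=\chi_I$. ∎

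**Remark.** This argument is a concrete version of Murray and von Neumann's theorem that closed symmetric operators affiliated with a finite von Neumann algebra are self-adjoint [14]. It replaces the analytic-vector argument invoked in Ref. [6].

**Proof of Theorem 1.** By covariance and (4), the operator $\mathbb E[\chi_I(H)]$ commutes with all $T_x$. By irreducibility and Schur's lemma it equals $\nu(I)$ times the identity on $\mathcal H$, as first observed in Ref. [4].

For a unit vector $\eta\in\mathcal H$, the vector $\varphi:=M^{1/2}\eta$ satisfies $M\ge|\varphi\rangle\langle\varphi|$. Proposition 3 with $\beta=0$ and $\kappa=1$ therefore gives

$$
\nu(I)\,\langle\eta,M\eta\rangle\le\frac{|I|}{\sqrt{2\pi}} .
$$

Taking the supremum over $\eta$ proves the existence of $w$ and the asserted bound. For $I=\{E\}$ we obtain $\mathbb E[\chi_{\{E\}}(H)]=0$. Since $\mathcal H$ is separable, $\chi_{\{E\}}(H)=0$ almost surely. ∎
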